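\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakm{\mathfrak{m}}
\def\AA{\mathbb{A}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calD{\mathcal{D}}
\def\bsg{{\boldsymbol{g}}}
\def\Cdot{C^\bullet}
\def\del{\partial}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\mapsto{\longmapsto}

\begin{document}
\title[Local cohomology at determinantal ideals]{An elementary approach to local cohomology\\ supported at determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

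Huneke, Katz, and Marley \cite[Corollary~6.5]{HKM} discovered that, over a Noetherian $\QQ$-algebra $A$ of dimension at most five, the maximal minors of any $2\times3$ matrix generate an ideal $\fraka$ with $H^3_\fraka(A)=0$. Lyubeznik, Singh, and Walther \cite{LSW} extended this to all Noetherian rings, and to matrices and minors of all sizes. We give a short, self-contained proof of their result:

\begin{theorem}[{\cite[Theorem~1.1]{LSW}}]
\label{theorem:vanish}
Fix integers $1\le t\le\min\{m,n\}$, with $t,m,n$ not all equal. Let $A$ be a commutative Noetherian ring with $\dim A<mn$. Then the ideal $\fraka$ of size $t$ minors of any $m\times n$ matrix over $A$ satisfies $H^{mn-t^2+1}_\fraka(A)=0$.
\end{theorem}

The bound on $\dim A$ cannot be relaxed, since Bruns and Schw\"anzl \cite{BS} showed that the module is nonzero for a generic matrix over $\QQ$. The theorem comes by base change from a description of the generic case over the integers, and this is where the work lies:

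\begin{theorem}[{\cite[Theorem~1.2]{LSW}}]
\label{theorem:rational}
For an $m\times n$ matrix of indeterminates $X$, write $I_t$ for the ideal of size $t$ minors, and $\frakm$ for the ideal of entries. Then:
\begin{enumerate}[\quad\rm(1)]
\item For all $t$ and $k$, the module $H^k_{I_t}(\ZZ[X])$ has no integer torsion.
\item For $k$ other than the height of $I_t$, the module $H^k_{I_t}(\ZZ[X])$ is a $\QQ$-vector space.
\item Suppose $2\le t\le\min\{m,n\}$, with $t,m,n$ not all equal. Then $H^k_{I_t}(\ZZ[X])=0$ for $k>mn-t^2+1$ and, in the standard grading, one has a degree-preserving isomorphism of $\ZZ[X]$-modules
\[
H^{mn-t^2+1}_{I_t}(\ZZ[X])\ \cong\ H^{mn}_\frakm(\QQ[X])\,.
\]
\end{enumerate}
\end{theorem}

The proof of (1) and (2) in \cite{LSW} develops a theory of graded $\mathcal{F}$-modules, and uses the Cohen-Macaulay property of determinantal rings \cite{HE}, their $a$-invariants, and the vanishing theorem of Peskine and Szpiro \cite{PS}. Two shorter routes have since been found. Jeffries, Pandey, Singh, and Walther \cite[Theorem~1.3]{JPSW} deduce (1) and (2) from the $F$-rationality of determinantal rings, by way of Blickle's simplicity theorem \cite{Blickle}. Ma \cite[Theorem~3, Remark~5]{Ma} shows that the Cohen-Macaulay property is enough; his argument extends that of \cite{BBLSZ}, and rests on $\mathcal{F}$-modules and the generation theorem of \cite{ABL}. Both routes apply to large classes of ideals, but both start from substantial theorems, and neither addresses (3). For (3), the proof in \cite{LSW} combines a bound on arithmetic rank, Grothendieck's comparison theorem, and the singular cohomology calculation of \cite{BS}. The rational local cohomology can also be found by representation theory, as in Witt \cite{Witt} and Raicu and Weyman \cite{RW}.

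The proof given here uses none of these results. It obtains all three assertions from one filtration: the entries of the last column of $X$ are added to $I_t$, one at a time. This cuts the determinantal variety into pieces, each a product of a smaller determinantal variety with affine lines and at most one punctured line. In characteristic $p$, every polynomial in one variable is a divided power derivative; the affine lines then force the local cohomology to have no nonzero $\calD$-module quotient supported at the origin, which gives (1) and (2). In characteristic zero, the same pieces determine the lowest de~Rham homology group of the variety, which gives~(3). Apart from the height of $I_t$, we quote only the basic properties of local cohomology and of $\calD$-modules, as found in \cite{24hours}.

Several ideas are retained from \cite{LSW}: the induction that inverts an entry of $X$, the view of $p$-torsion as a $\calD$-module supported at the origin, the use of de~Rham cohomology to count copies of an injective hull, and the passage from Theorem~\ref{theorem:rational} to Theorem~\ref{theorem:vanish}. Adding matrix entries to an ideal in succession goes back to Hochster and Eagon \cite{HE}. The new ingredients are Propositions~\ref{proposition:p} and~\ref{proposition:zero}, or rather their direct proofs, and their use in place of the theorems listed above. We do not treat the variants in \cite{LSW} for alternating and symmetric matrices.

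Section~\ref{sec:D} contains two lemmas on $\calD$-modules, and Section~\ref{sec:lc} the facts that we need about \v Cech complexes. Theorem~\ref{theorem:rational} is proved in Section~\ref{sec:determinantal}, and a stronger form of Theorem~\ref{theorem:vanish} in Section~\ref{sec:vanishing}. Throughout, $K$ is one of $\ZZ$, $\FF_p$, or $\QQ$, and $R$ is a polynomial ring over $K$.

\section{$\calD$-modules}
\label{sec:D}

Let $R=K[x_1,\dots,x_N]$ and $\frakm=(x_1,\dots,x_N)$. On each localization $R_g$, the divided power derivatives $\del^{[\alpha]}=\del_1^{[\alpha_1]}\cdots\del_N^{[\alpha_N]}$ are defined by the Taylor expansion
\[
f(x+z)\ =\ \sum_{\alpha\in\NN^N}\del^{[\alpha]}(f)\,z^\alpha\qquad\text{ in }\ R_g[[z_1,\dots,z_N]]\,.
\]
Together with $R$, they generate the ring $\calD$ of $K$-linear differential operators on $R$, and $R_g$ is a left $\calD$-module. Operators in different variables commute, while
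\begin{equation}
\label{eqn:relations}
\del_i^{[a]}\del_i^{[b]}=\binom{a+b}{a}\del_i^{[a+b]}
\qquad\text{ and }\qquad
x_i\del_i^{[a]}=\del_i^{[a]}x_i-\del_i^{[a-1]}\,,
\end{equation}
with $\del_i^{[-1]}=0$. For a $\calD$-module $M$, set
\[
\del M\ =\ \sum_{\alpha\neq0}\del^{[\alpha]}M\,.
\]
We say that $M$ is \emph{$\del$-divisible} if $\del M=M$. This property clearly passes to quotients.

\subsection*{Prime characteristic}

Over $\FF_p$, it passes to submodules as well:

\begin{lemma}
\label{lemma:p}
Let $K=\FF_p$.
\begin{enumerate}[\quad\rm(1)]
\item A $\del$-divisible $\calD$-module that is $\frakm$-torsion is zero.
\item If $M'\to M\to M''$ is an exact sequence of $\calD$-modules, and $M'$ and $M''$ are $\del$-divisible, then so is $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a power of $p$, and set $\pi_q=\prod_ix_i^{q-1}\del_i^{[q-1]}$. Iterating the second relation in~\eqref{eqn:relations} gives
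\[
x_i^k\del_i^{[k]}\ =\ \sum_{j=0}^k(-1)^{k-j}\binom{k}{j}\del_i^{[j]}x_i^j\,.
\]
For $k=q-1$ all the coefficients equal $1$, since $(z-1)^{q-1}=1+z+\dots+z^{q-1}$ in $\FF_p[z]$. Hence $\pi_q=\sum\del^{[\alpha]}x^\alpha$, the sum being over $\alpha\in\{0,\dots,q-1\}^N$.

For $0<a<q$, the term $z^a$ does not occur in $(1+z)^{q-1+a}=(1+z)^{a-1}(1+z^q)$, so the first relation in~\eqref{eqn:relations} gives $\del_i^{[q-1]}\del_i^{[a]}=0$. Thus, for a fixed $\alpha\neq0$, one has $\pi_q\del^{[\alpha]}=0$ for all large $q$. It follows that each element $\eta$ of a $\del$-divisible module is killed by some $\pi_q$, which is to say that
\begin{equation}
\label{eqn:key}
\eta\ =\ -\sum_{0\neq\alpha\in\{0,\dots,q-1\}^N}\del^{[\alpha]}(x^\alpha\eta)\,.
\end{equation}
If $\frakm\eta=0$, this forces $\eta=0$, proving (1).

Equation~\eqref{eqn:key} also shows that $\calD$-submodules of $\del$-divisible modules are $\del$-divisible. In (2), let $L$ be the image of $M'$. Then $L$ and $M/L$ are both $\del$-divisible, and therefore $M=\del M+L=\del M$.
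\end{proof}

The operator $\pi_q$ is one of the projections familiar from Frobenius descent. On local cohomology, $\del$-divisibility says that each element is killed by a power of the Cartier operator; compare \cite{BB}. We will not need this interpretation.

\subsection*{Characteristic zero}

Over $\QQ$, one has $\del M=\sum_i\del_iM$, where $\del_i=\del_i^{[1]}$. The next lemma is the simplest case of Kashiwara's equivalence, see \cite[Section~2]{Lyubeznik}; we include the usual proof.

\begin{lemma}
\label{lemma:zero}
Let $K=\QQ$, and set $E=H^N_\frakm(R)$. An $\frakm$-torsion $\calD$-module $M$ is isomorphic to a direct sum of $\dim_\QQ M/\del M$ copies of $E$.

If $M$ is a graded $\calD$-module on which $\sum_ix_i\del_i$ acts in each degree $j$ as multiplication by~$j$, then the isomorphism may be taken to be degree-preserving.
\end{lemma}

\begin{proof}
Let $e\in E$ be the class of $1/(x_1\cdots x_N)$. The elements $\del^{[\alpha]}e$ form a $\QQ$-basis for $E$, so $E/\del E\cong\QQ$. Let $V$ be the socle of $M$, and define
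\[
\varphi\colon E\otimes_\QQ V\to M\,,\qquad\del^{[\alpha]}e\otimes u\mapsto\del^{[\alpha]}u\,.
\]
As $\frakm$ kills both $e$ and $u$, the relations~\eqref{eqn:relations} show that $\varphi$ is $\calD$-linear. It is an isomorphism on socles, and is therefore injective. Since $E\otimes_\QQ V$ is an injective $R$-module, the image of $\varphi$ has a complement in $M$. The complement is $\frakm$-torsion with zero socle, so it is zero. Thus $\varphi$ is an isomorphism, and $M/\del M\cong V$.

For $u\in V$, one has $\sum_ix_i\del_iu=-Nu$. In the graded case, $u$ is then homogeneous of degree $-N$, which is also the degree of $e$.
\end{proof}

\section{Preliminaries on local cohomology}
\label{sec:lc}

Let $S$ be a localization of $R$ at one element, and let $\fraka$ be an ideal of $S$, with generators $\bsg=g_1,\dots,g_r$. The \v Cech complex $\Cdot(\bsg;S)=\bigotimes_i(S\to S_{g_i})$ is a complex of $\calD$-modules, with cohomology $H^\bullet_\fraka(S)$. For each $v\in S$, there is an exact sequence
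\begin{equation}
\label{eqn:cech}
0\to\Cdot(\bsg;S_v)[-1]\to\Cdot(\bsg,v;S)\to\Cdot(\bsg;S)\to0\,.
\end{equation}
When $v\in\fraka$, the complex on the left is exact; hence the $\calD$-module structure on $H^k_\fraka(S)$ does not depend on $\bsg$. For arbitrary $v$, we obtain exact sequences of $\calD$-modules
\begin{equation}
\label{eqn:lc}
H^k_{\fraka+(v)}(S)\to H^k_\fraka(S)\to H^k_\fraka(S_v)\,.
\end{equation}

\begin{lemma}
\label{lemma:basechange}
Let $I$ be an ideal of a Noetherian ring $B$, with $H^k_I(B)=0$ for $k>\ell$. For each Noetherian $B$-algebra $A$, one has $H^k_{IA}(A)=0$ for $k>\ell$, and $H^\ell_{IA}(A)\cong H^\ell_I(B)\otimes_BA$.
\end{lemma}

\begin{proof}
A \v Cech complex for $I$ is a bounded complex of flat modules that is exact in degrees above $\ell$. Its module of $\ell$-cocycles is therefore flat, so the complex is quasi-isomorphic to a bounded complex of flat modules that ends in degree $\ell$. Now apply $-\otimes_BA$.
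\end{proof}

\subsection*{De Rham homology}

Let $K=\QQ$ and $N=\dim S$. Replacing each localization of $S$ in $\Cdot(\bsg;S)$ by its de~Rham complex over $\QQ$ gives a double complex. We write $h_j(S,\fraka)$ for the cohomology of the total complex in degree $2N-j$. This is Hartshorne's algebraic de~Rham homology \cite{Hartshorne} of the variety of $\fraka$, though only the definition is used here.

The sequence~\eqref{eqn:cech} shows, as before, that $h_j(S,\fraka)$ does not depend on $\bsg$, so it depends only on the isomorphism class of the pair $(S,\fraka)$. It also gives the exact sequence
\begin{equation}
\label{eqn:dR}
h_{j+1}(S_v,\fraka)\to h_j(S,\fraka+(v))\to h_j(S,\fraka)\to h_j(S_v,\fraka)\to h_{j-1}(S,\fraka+(v))\,.
\end{equation}
We say that $(S,\fraka)$ has \emph{level $a$} if $h_j(S,\fraka)=0$ for $j<a$, and $h_a(S,\fraka)\cong\QQ$. The \emph{product} of $(S,\fraka)$ and $(S',\fraka')$ is the ring $S\otimes_\QQ S'$, with the ideal generated by $\fraka$ and $\fraka'$.

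\begin{lemma}
\label{lemma:level}
In the notation above:
\begin{enumerate}[\quad\rm(1)]
\item The \emph{point} $(\QQ[x],(x))$, the \emph{punctured line} $(\QQ[x^{\pm1}],0)$, and the \emph{line} $(\QQ[x],0)$ have levels $0$, $1$, and $2$ respectively.
\item The product of pairs of levels $a$ and $b$ has level $a+b$.
\item Suppose $(S,\fraka+(v))$ has level $a$, and $(S_v,\fraka)$ has level $b$. Then $(S,\fraka)$ has level $a$ if $b\ge a+2$, and has level $b$ if $b<a$.
\item If $I$ is an ideal of $R$ with $H^k_I(R)=0$ for $k>\ell$, then $h_{N-\ell}(R,I)\cong H^\ell_I(R)/\del H^\ell_I(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\QQ[x^{\pm1}]/\QQ[x]$ and on $\QQ[x^{\pm1}]$, the cokernel of $d/dx$ is spanned by $1/x$; on $\QQ[x]$, the map $d/dx$ is surjective, with kernel $\QQ$. This gives (1). The total complex of a product is the tensor product, over $\QQ$, of the two total complexes, so (2) is the K\"unneth formula. Assertion (3) is read off from~\eqref{eqn:dR}.

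For (4), taking \v Cech cohomology first yields the modules $H^k_I(R)\otimes_R\Omega^i_R$, which vanish if $k>\ell$ or $i>N$. The cohomology in total degree $N+\ell$ is thus the cokernel at the corner, i.e., of $H^\ell_I(R)\otimes_R\Omega^{N-1}_R\to H^\ell_I(R)\otimes_R\Omega^N_R$. This cokernel is $H^\ell_I(R)/\del H^\ell_I(R)$.
\end{proof}

For more on the relation between de~Rham cohomology and quotients of local cohomology modules, see Hartshorne and Polini \cite{HP}.

\section{Determinantal ideals}
\label{sec:determinantal}

Let $R=K[X]$, where $X=(x_{ij})$ is an $m\times n$ matrix of indeterminates. Write $v_i=x_{in}$ for the entries of the last column, and $X'$ for the matrix formed by the other columns. We use the ideals
\[
J_s\ =\ I_t(X)+(v_1,\dots,v_s)\qquad\text{ for }\ 0\le s\le m\,.
\]
Thus $J_0=I_t(X)$ and $J_m=I_t(X')R+(v_1,\dots,v_m)$. The step from $J_s$ to $J_{s-1}$ is governed by Gaussian elimination, compare \cite[Proposition~2.4]{BV}:

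\begin{lemma}
\label{lemma:invert}
Suppose $2\le t\le\min\{m,n\}$ and $1\le s\le m$. Let $Y$ be the $(m-1)\times(n-1)$ matrix with entries
\[
y_{ij}\ =\ x_{ij}-v_ix_{sj}/v_s\qquad\text{ for }\ i\neq s\ \text{ and }\ j<n\,.
\]
Then $R_{v_s}$ is the polynomial ring over $K$ in the $y_{ij}$, the $v_i$, and $x_{s1},\dots,x_{s,n-1}$, localized at $v_s$. Moreover, $I_t(X)R_{v_s}=I_{t-1}(Y)R_{v_s}$, and so
\[
J_{s-1}R_{v_s}\ =\ I_{t-1}(Y)R_{v_s}+(v_1,\dots,v_{s-1})R_{v_s}\,.
\]
\end{lemma}

\begin{proof}
The change of variables has the inverse $x_{ij}=y_{ij}+v_ix_{sj}/v_s$. Row and column operations with pivot $v_s$ take $X$ to the block diagonal matrix with blocks $Y$ and $(v_s)$, and such operations preserve ideals of minors.
\end{proof}

We run through the ideals $J_s$ twice, first in characteristic $p$. The result is an analogue of the vanishing of the compactly supported \'etale cohomology of the affine line in characteristic $p$, with coefficients in $\FF_p$.

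\begin{proposition}
\label{proposition:p}
If $t\ge2$, then $H^k_{I_t}(\FF_p[X])$ is $\del$-divisible for each $k$.
\end{proposition}

\begin{proof}
Let $q$ be a power of $p$. Since $(1+z)^{j+q}=(1+z)^j(1+z^q)$ in $\FF_p[z]$, one has
\begin{equation}
\label{eqn:binom}
\binom{j+q}{q}\ \equiv\ 1\pmod p\qquad\text{ for }\ 0\le j<q\,.
\end{equation}
In particular, $f=\del_{11}^{[q]}(x_{11}^qf)$ for $f\in R$ and $q>\deg f$, so $R$ is $\del$-divisible. This settles the case $t>\min\{m,n\}$, where $I_t=0$. Assume then that $t\le\min\{m,n\}$, and induce on $n$.

Tensoring \v Cech complexes gives
\[
H^k_{J_m}(R)\ \cong\ H^{k-m}_{I_t(X')}(\FF_p[X'])\otimes_{\FF_p}H^m_{(v_1,\dots,v_m)}(\FF_p[v_1,\dots,v_m])\,,
\]
where derivatives in the entries of $X'$ act on the first factor. By the inductive hypothesis, $H^k_{J_m}(R)$ is $\del$-divisible. To descend from $J_m$ to $J_0$, we apply Lemma~\ref{lemma:p}\,(2) to the sequences
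\[
H^k_{J_s}(R)\to H^k_{J_{s-1}}(R)\to H^k_{J_{s-1}}(R_{v_s})
\]
from~\eqref{eqn:lc}. It thus suffices to show that $M=H^k_{J_{s-1}}(R_{v_s})$ is $\del$-divisible for each $s$.

By Lemma~\ref{lemma:invert}, the ring $R_{v_s}$ is a polynomial ring $B[w]$, where
\[
w\ =\ x_{s1}/v_s\qquad\text{ and }\qquad B\ =\ \FF_p[Y,\ v_1,\dots,v_m,\ v_s^{-1},\ x_{s2},\dots,x_{s,n-1}]\,,
\]
and $J_{s-1}R_{v_s}$ is extended from an ideal $\frakb$ of $B$. Hence $M=\bigoplus_{j\ge0}w^jH^k_\frakb(B)$. Add $z$ times the last column of $X$ to the first, i.e., substitute $x_{i1}\mapsto x_{i1}+zv_i$ for all $i$. This fixes $B$, and takes $w$ to $w+z$. By Taylor expansion, the coefficient of $z^q$ in the result is given by the operator
\[
\delta_q\ =\sum_{a_1+\dots+a_m=q}\del_{11}^{[a_1]}\cdots\del_{m1}^{[a_m]}\ v_1^{a_1}\cdots v_m^{a_m}\,;
\]
note that the $v_i$ commute with these derivatives, as $n\ge2$. Therefore
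\[
\delta_q(w^{j+q}b)\ =\ \binom{j+q}{q}w^jb
\]
for $b$ in any localization of $B$. Computing $M$ on generators of $\frakb$, the same formula holds for $b\in H^k_\frakb(B)$. For $q>j$, it follows from~\eqref{eqn:binom} that $w^jH^k_\frakb(B)\subseteq\delta_qM\subseteq\del M$.
\end{proof}

The second pass is in characteristic zero, and takes the place of the singular cohomology calculation in \cite{BS}.

\begin{proposition}
\label{proposition:zero}
If $1\le t\le\min\{m,n\}$, then $(\QQ[X],I_t)$ has level $t^2-1$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lemma:level}\,(1)--(3) throughout. For $t=1$, the pair is a product of points, and has level $0$. Let $t\ge2$, and induce on $n$. By Lemma~\ref{lemma:invert}, the pair $(R_{v_s},J_{s-1})$ is the product of $(\QQ[Y],I_{t-1}(Y))$ with $s-1$ points, one punctured line, and $(m-s)+(n-1)$ lines. Its level is
\begin{align*}
b_s\ &=\ \big((t-1)^2-1\big)+1+2(m-s+n-1)\\
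&=\ (t^2-1)+2(n-t)+2(m-s)\,.
\end{align*}
Unless $n=t$ and $s=m$, this is at least $t^2+1$. So, with that one exception, if $(R,J_s)$ has level $t^2-1$, then so does $(R,J_{s-1})$.

If $n>t$, then $(R,J_m)$ is the product of $(\QQ[X'],I_t(X'))$ with $m$ points. It has level $t^2-1$ by the inductive hypothesis, and we descend to $J_0$.

If $n=t$, then $I_t(X')=0$, so $(R,J_m)$ has level $2m(t-1)\ge2t(t-1)\ge t^2$. This exceeds $b_m=t^2-1$. Hence $(R,J_{m-1})$ has level $t^2-1$, and we descend from there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:rational}]
We may assume $1\le t\le\min\{m,n\}$, as $I_t$ is otherwise zero or the unit ideal. Set
\[
c\ =\ (m-t+1)(n-t+1)\qquad\text{ and }\qquad d\ =\ mn-t^2+1\,.
\]
The integer $c$ is the height of $I_t$, see \cite[Theorem~2.5]{BV}. Replacing $(m,n,t)$ by $(m-1,n-1,t-1)$ leaves $c$ unchanged, and lowers $d$ by $m+n-2t$. For $t\ge2$, Lemma~\ref{lemma:invert}, applied after permuting columns, shows that for all $i,j$ there is a $K$-module isomorphism
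\begin{equation}
\label{eqn:localize}
H^k_{I_t}(K[X])_{x_{ij}}\ \cong\ \bigoplus H^k_{I_{t-1}(Y)}(K[Y])\,.
\end{equation}
We use this together with the fact that a module is $\frakm$-torsion if it vanishes upon inverting each $x_{ij}$.

Fix a prime $p$, and consider the exact sequence
\begin{equation}
\label{eqn:p}
H^{k-1}_{I_t}(\FF_p[X])\to H^k_{I_t}(\ZZ[X])\overset{p}{\to}H^k_{I_t}(\ZZ[X])\to H^k_{I_t}(\FF_p[X])\,,
\end{equation}
whose maps commute with the $x_{ij}$ and the $\del^{[\alpha]}$. Let $T^k$ be the kernel of the middle map; it is a $\calD$-module quotient of $H^{k-1}_{I_t}(\FF_p[X])$. We claim that
\[
T^k=0\ \text{ for all }k\,,\qquad\text{ and }\qquad H^k_{I_t}(\FF_p[X])=0\ \text{ for }k\neq c\,.
\]
For $t=1$ this is clear, since $H^k_\frakm(K[X])$ is a free $K$-module that vanishes for $k\neq mn$. For $t\ge2$, the modules in the claim are $\frakm$-torsion by~\eqref{eqn:localize} and induction on $t$. They are $\del$-divisible by Proposition~\ref{proposition:p}, so they vanish by Lemma~\ref{lemma:p}\,(1). In view of~\eqref{eqn:p}, each prime acts injectively on $H^k_{I_t}(\ZZ[X])$, and bijectively if $k\neq c$. This proves (1) and (2).

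We next show, by induction on $t$, that $H^k_{I_t}(\QQ[X])=0$ for $k>d$; the argument will also identify the module for $k=d$. If $t=1$ or $t=m=n$, then $I_t$ has $d$ generators, and the vanishing is clear. Otherwise we are in the setting of (3), and $m+n-2t>0$. By~\eqref{eqn:localize} and the inductive hypothesis, $H^k_{I_t}(\QQ[X])$ is $\frakm$-torsion for each $k\ge d$.

Let $\ell\ge d$ be least such that $H^k_{I_t}(\QQ[X])=0$ for all $k>\ell$. The operator $\sum x_{ij}\del_{ij}$ multiplies each homogeneous fraction by its degree, and hence does the same on \v Cech cohomology. Lemmas~\ref{lemma:zero} and~\ref{lemma:level}\,(4) give a degree-preserving isomorphism
\[
H^\ell_{I_t}(\QQ[X])\ \cong\ H^{mn}_\frakm(\QQ[X])^{\oplus\mu}\,,\qquad\text{ where }\ \mu=\dim_\QQ h_{mn-\ell}(\QQ[X],I_t)\,.
\]
By Proposition~\ref{proposition:zero}, the pair $(\QQ[X],I_t)$ has level $t^2-1=mn-d$. If $\ell>d$, then $\mu=0$, contradicting the minimality of $\ell$. Hence $\ell=d$ and $\mu=1$, which completes the induction.

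Finally, in the setting of (3) one has $d-c=(t-1)(m+n-2t)>0$. So (2) shows that the natural map $H^k_{I_t}(\ZZ[X])\to H^k_{I_t}(\QQ[X])$ is an isomorphism for each $k\ge d$, and (3) follows.
\end{proof}

The whole argument can be seen in the smallest case:

\begin{example}
Take $m=2$, $n=3$, and $t=2$. Sort the matrices of rank at most one by which of $x_{13},x_{23},x_{12},x_{22}$ is the first nonzero entry, if any. The five pieces are
\[
\GG_m\times\AA^3\,,\qquad\GG_m\times\AA^2\,,\qquad\GG_m\times\AA^2\,,\qquad\GG_m\times\AA^1\,,\qquad\AA^2\,.
\]
Each has an affine line as a factor, and this is what makes $H^3_{I_2}(\ZZ[X])$ a $\QQ$-vector space. Their levels are $7,5,5,3,4$, and the single piece of level $3$ accounts for the single copy of $H^6_\frakm(\QQ[X])$.
\end{example}

\section{The vanishing theorem}
\label{sec:vanishing}

It remains to specialize the generic matrix. We obtain the stronger statement recorded as \cite[Theorem~5.1]{LSW}, by essentially the argument given there.

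\begin{theorem}
\label{theorem:strong}
Fix $2\le t\le\min\{m,n\}$, with $t,m,n$ not all equal, and set $d=mn-t^2+1$. Given an $m\times n$ matrix over a commutative Noetherian ring $A$, let $\fraka$ be its ideal of size $t$ minors, and $\frakb$ its ideal of entries. Then $H^k_\fraka(A)=0$ for $k>d$, and
\[
H^d_\fraka(A)\ \cong\ H^{mn}_\frakb(A\otimes_\ZZ\QQ)\,.
\]
In particular, $H^d_\fraka(A)$ is a $\QQ$-vector space, and it is zero in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item the map $\ZZ\to A$ is not injective;
\item $\dim A\otimes_\ZZ\QQ<mn$;
\item the entries of the matrix become algebraically dependent over a subfield of $A\otimes_\ZZ\QQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrix makes $A$ into a $\ZZ[X]$-algebra. By Theorem~\ref{theorem:rational}\,(3) and Lemma~\ref{lemma:basechange}, one has $H^k_\fraka(A)=0$ for $k>d$, and
\[
H^d_\fraka(A)\ \cong\ H^d_{I_t}(\ZZ[X])\otimes_{\ZZ[X]}A\ \cong\ H^{mn}_\frakm(\QQ[X])\otimes_{\ZZ[X]}A\ \cong\ H^{mn}_\frakb(A\otimes_\ZZ\QQ)\,,
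\]
where the last step applies the lemma to $\frakm$, which has $mn$ generators.

In case (1), the ring $A\otimes_\ZZ\QQ$ is zero. In case (2), use Grothendieck's theorem that local cohomology vanishes above the Krull dimension. In case (3), the entries generate, over the subfield, an algebra $B$ of dimension less than $mn$. The local cohomology of $B$ supported at the entries then vanishes in degrees $mn$ and above, and Lemma~\ref{lemma:basechange} carries this over to $A\otimes_\ZZ\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:vanish}]
For $t=1$, the index $mn$ exceeds $\dim A$, so Grothendieck's theorem applies. For $t\ge2$, use Theorem~\ref{theorem:strong}\,(2), since $\dim A\otimes_\ZZ\QQ\le\dim A$.
\end{proof}

\begin{thebibliography}{BBLSZ}

\bibitem[ABL]{ABL}
J.~\`Alvarez Montaner, M.~Blickle, and G.~Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett.~\textbf{12} (2005), 459--473.

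\bibitem[BBLSZ]{BBLSZ}
B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh, and W.~Zhang, \emph{Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes}, Invent. Math.~\textbf{197} (2014), 509--519.

\bibitem[Bl]{Blickle}
M.~Blickle, \emph{The intersection homology $D$-module in finite characteristic}, Math. Ann.~\textbf{328} (2004), 425--450.

\bibitem[BB]{BB}
M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math.~\textbf{661} (2011), 85--123.

\bibitem[BS]{BS}
W.~Bruns and R.~Schw\"anzl, \emph{The number of equations defining a determinantal variety}, Bull. London Math. Soc.~\textbf{22} (1990), 439--445.

\bibitem[BV]{BV}
W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math.~\textbf{1327}, Springer, Berlin, 1988.

\bibitem[Ha]{Hartshorne}
R.~Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Inst. Hautes \'Etudes Sci. Publ. Math.~\textbf{45} (1975), 5--99.

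\bibitem[HP]{HP}
R.~Hartshorne and C.~Polini, \emph{Simple $\calD$-module components of local cohomology modules}, arXiv:1606.01278.

\bibitem[HE]{HE}
M.~Hochster and J.~A.~Eagon, \emph{Cohen-Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math.~\textbf{93} (1971), 1020--1058.

\bibitem[HKM]{HKM}
C.~Huneke, D.~Katz, and T.~Marley, \emph{On the support of local cohomology}, J. Algebra~\textbf{322} (2009), 3194--3211.

\bibitem[ILL$^+$]{24hours}
S.~B.~Iyengar, G.~J.~Leuschke, A.~Leykin, C.~Miller, E.~Miller, A.~K.~Singh, and U.~Walther, \emph{Twenty-four hours of local cohomology}, Grad. Stud. Math.~\textbf{87}, Amer. Math. Soc., Providence, RI, 2007.

\bibitem[JPSW]{JPSW}
J.~Jeffries, V.~Pandey, A.~K.~Singh, and U.~Walther, \emph{The arithmetic rank of determinantal nullcones}, arXiv:2509.20470.

\bibitem[Ly]{Lyubeznik}
G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math.~\textbf{113} (1993), 41--55.

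\bibitem[LSW]{LSW}
G.~Lyubeznik, A.~K.~Singh, and U.~Walther, \emph{Local cohomology modules supported at determinantal ideals}, J. Eur. Math. Soc.~\textbf{18} (2016), 2545--2578.

\bibitem[Ma]{Ma}
L.~Ma, \emph{Local cohomological dimension and depth in mixed characteristic}, arXiv:2608.08092.

\bibitem[PS]{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Inst. Hautes \'Etudes Sci. Publ. Math.~\textbf{42} (1973), 47--119.

\bibitem[RW]{RW}
C.~Raicu and J.~Weyman, \emph{Local cohomology with support in generic determinantal ideals}, Algebra Number Theory~\textbf{8} (2014), 1231--1257.

\bibitem[Wi]{Witt}
E.~E.~Witt, \emph{Local cohomology with support in ideals of maximal minors}, Adv. Math.~\textbf{231} (2012), 1998--2012.

\end{thebibliography}
\end{document}
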